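# Approximating Symmetric Submodular Functions Everywhere

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given a value oracle for a symmetric submodular function $f$ on $n$ elements, we study the problem of building an explicit function that approximates $f$ on all $2^n$ sets from polynomially many queries. The best factor known so far is $n-1$, obtained from Gomory–Hu trees [DDS+13], while the best lower bound is $\Omega(\sqrt{n/\log n})$ [SF11]. We close this gap with a randomized polynomial time algorithm whose factor is $O(\sqrt{n/\log n})$. We also give a deterministic algorithm with factor $O(\sqrt n)$, and we compute a weighted graph whose cut function has a square root within $O(\sqrt n\log n)$ of $f$. Symmetry is needed: for general non-negative submodular functions we prove a lower bound of $\Omega(n/\log n)$.

The algorithms split the ground set recursively. We show that the part of $f$ lost in a split is bounded by a monotone submodular function. We then probe this monotone function with a small family of signed vectors. Either these vectors certify lower bounds on $f$, or one of them exposes a cheaper balanced split.

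## 1 Introduction

Many measures of the interaction between a set and its complement are symmetric and submodular. Examples include cut functions of graphs and hypergraphs, connectivity functions of matroids, and the mutual information between a group of random variables and the remaining ones. Such a function has exponentially many values and is usually accessed through an oracle. We ask how well polynomially many oracle answers can determine all of the values.

A function $f:2^V\to\mathbb R_{\ge0}$ with $|V|=n\ge2$ is *submodular* if $f(A)+f(B)\ge f(A\cap B)+f(A\cup B)$ for all $A,B$. It is *symmetric* if $f(S)=f(V\setminus S)$ for all $S$. An algorithm *approximates $f$ everywhere within a factor $\alpha$* if it outputs a function $\hat f$, which can be evaluated without the oracle, such that
$$\hat f(S)\le f(S)\le\alpha\,\hat f(S)\qquad\text{for all }S\subseteq V. \tag{1}$$
A symmetric submodular function is minimized at $\emptyset$, so we may subtract $f(\emptyset)$ and add it back to the output. We therefore assume $f(\emptyset)=0$, and we call such functions *connectivity functions*.

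Goemans, Harvey, Iwata and Mirrokni [GHIM09] introduced problem (1) and achieved $\alpha=O(\sqrt n\log n)$ for *monotone* submodular functions. Their method relies on monotonicity, which lets them work with an axis-aligned ellipsoid. For symmetric functions, Balcan, Harvey and Iwata [BHI12] proved that a $\sqrt n$-approximation of the form $\sqrt{\mathbf 1_S^\top M\mathbf 1_S}$ exists. Their matrix comes from John's theorem, which does not provide a query algorithm.

To our knowledge, the best algorithmic guarantee for symmetric functions is $n-1$, due to Devanur, Dughmi, Schwartz, Sharma and Singh [DDS+13]. On the other side, a construction of Svitkina and Fleischer [SF11] rules out $\alpha=o(\sqrt{n/\log n})$.

### 1.1 Our Results and Contributions

Our main result determines the optimal factor up to a constant. Running times count oracle calls, arithmetic operations and biased coin flips, and they do not depend on the magnitudes of the values of $f$.

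**Theorem 1.1.** *There is a randomized algorithm that, given a value oracle for a connectivity function $f$ and an integer $1\le L\le n$, runs in time $e^{O(L)}\mathrm{poly}(n)$ and outputs a function $\hat f\le f$ that can be evaluated in the same time. With probability at least $1-2^{-n}$,*
$$f(S)\le O\big(\sqrt{n/L}\big)\,\hat f(S)\qquad\text{for all }S\subseteq V.$$
*In particular, $L=\lceil\ln n\rceil$ gives the factor $O(\sqrt{n/\log n})$ in polynomial time.*

The last bound matches the lower bound of [SF11], which we recall in Appendix B.

**Deterministic Algorithms.** Without randomness we lose a factor $\sqrt{\log n}$. In return, the output is itself submodular and has a simple form.

**Theorem 1.2.** *There is a deterministic polynomial time algorithm that, given a value oracle for a connectivity function $f$, outputs*

1. *an explicit connectivity function $\hat f$ with $\hat f\le f\le O(\sqrt n)\,\hat f$, and*
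2. *a graph $H$ on $V$ with non-negative edge weights such that, for all $S\subseteq V$,*
$$\sqrt{\mathrm{cut}_H(S)}\le f(S)\le O(\sqrt n\log n)\sqrt{\mathrm{cut}_H(S)}.$$

The square root in the second part cannot be dropped, since graph cut functions themselves cannot beat the factor $n/4$ [DDS+13].

**General Functions.** If neither monotonicity nor symmetry is assumed, the problem is much harder than the $\Omega(\sqrt{n/\log n})$ bound of [GHIM09] indicates.

**Theorem 1.3.** *Any algorithm that makes polynomially many value queries and satisfies (1) with probability at least $2/3$ for every non-negative submodular function has $\alpha=\Omega(n/\log n)$.*

### 1.2 Applications

**Constrained Minimization.** Let $\mathcal F\subseteq 2^V$, and suppose that minimizing a weighted graph cut over $\mathcal F$ has a $\beta$-approximation algorithm. Running that algorithm on the graph $H$ of Theorem 1.2 gives an $O(\sqrt{\beta n}\log n)$-approximation to $\min_{S\in\mathcal F}f(S)$. The same graph serves for every $\mathcal F$.

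**Minimum Bisection.** Graph bisection has an $O(\log n)$-approximation [Räc08]. We thus obtain an $O(\sqrt n\log^{3/2}n)$-approximation for minimizing a connectivity function over sets of size exactly $n/2$. This is within a polylogarithmic factor of the lower bound in [SF11]. The balanced cut algorithm of that paper relaxes the balance constraint.

### 1.3 Technical Overview

A vector $z$ with $z(A)\le f(A)$ for all $A$ proves a lower bound on every value of $f$, and this condition can be checked by submodular minimization. The difficulty is to find polynomially many such vectors so that every set receives a good bound. A random vector will typically violate some sparse cut, and we need to make progress when it does.

We build a balanced binary hierarchy on $V$. Each node $C$ carries a connectivity function $\kappa_C$, and $2f(S)$ telescopes into the amounts lost at the splits. For a split $C=X\cup Y$ we define a monotone submodular function $\rho$, which measures how much of the boundary between $X$ and $Y$ a set can reach. The loss at $S$ is at most $\min\{\rho(S),\rho(C\setminus S)\}$.

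We generate signed test vectors from the polymatroid of $\rho$ and compare them with $\kappa_C$. Suppose a test fails at a set $A$. Then $A$ is cheap but has much of the boundary on each side, and uncrossing $A$ with $X$ gives a cheaper balanced split. When all tests pass, they certify the loss at $C$ within a factor of about $\sqrt{|C|}$. These factors decay geometrically down the hierarchy, so the recursion costs only a constant.

The two algorithms differ in their tests. The randomized one uses a sampled greedy process, which we analyze by a change of measure. The deterministic one uses a sparse solution of a log-determinant program, and its guarantee is an approximate first order optimality condition.

### 1.4 Related Work

**Approximation and Learning.** Combining log-determinant maximization with a greedy oracle is the approach of [GHIM09], and Lemma 5.1 is a variant of it. The update in that lemma is the classical one for $D$-optimal design (see [Kha96]). The learning algorithm of [BHI12] handles symmetric functions, but it guarantees accuracy only on most sets drawn from a distribution.

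**Sampling.** Svitkina and Fleischer [SF11] approximate submodular sparsest cut by minimizing $f$ minus a random signed vector. They gain a factor $\sqrt{\log n}$ from events of inverse polynomial probability. We use both ideas. In our setting the demands are not given in advance, so the magnitudes of the coordinates must be sampled too.

**Hierarchical Decompositions.** Recursive partitions with well-connected boundaries originate in oblivious routing [Räc02]. For graphs, improving a balanced cut by uncrossing it with a sparse cut is a known technique (see [Chu15]). A general connectivity function has no edges, and the function $\rho$ takes the place of the set of boundary edges.

### 1.5 Organization

Section 2 introduces the hierarchy and reduces the range of values. Section 3 gives the local search for a split. Sections 4 and 5 prove Theorems 1.1 and 1.2. Appendix A lists the standard facts (P1)–(P4) that we use, and Appendix B contains the lower bounds.

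## 2 Hierarchies and Boundary Polymatroids

For a vector $a$, we write $a(T)=\sum_{i\in T}a_i$. The vectors $|a|$ and $a^2$ are taken coordinatewise. A *polymatroid function* $\rho$ is monotone and submodular with $\rho(\emptyset)=0$. We write
$$\rho(i\mid Z)=\rho(Z\cup\{i\})-\rho(Z),\qquad \mathcal P(\rho)=\{a\ge0: a(T)\le\rho(T)\text{ for all }T\}.$$

### 2.1 Splitting a Connectivity Function

A *node* is a set $C\subseteq V$ together with a set $P\subseteq V\setminus C$, called its prefix. For $T\subseteq C$, define
$$h_C(T)=f(P\cup T)-f(P),\qquad \kappa_C(T)=h_C(T)+h_C(C\setminus T)-h_C(C).$$
Then $h_C$ is submodular and $\kappa_C$ is a connectivity function on $C$.

A *split* of $C$ is an ordered partition $C=X\cup Y$. Its children are $X$ with prefix $P$, and $Y$ with prefix $P\cup X$. The split is *balanced* if $|C|/4\le|X|\le3|C|/4$. The *boundary polymatroid* of the split is
$$\rho_C(T)=\min_{T\cap X\subseteq Z\subseteq X}\kappa_C(Z)+\min_{T\cap Y\subseteq Z\subseteq Y}\kappa_C(Z).$$
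It is monotone and vanishes at $\emptyset$. It is submodular by (P2), and it can be evaluated in polynomial time by (P1). We put
$$\gamma_C(T)=\min\{\rho_C(T),\rho_C(C\setminus T)\}.$$
Whenever a function defined on subsets of $C$ is applied to $S\subseteq V$, it is evaluated at $S\cap C$.

**Lemma 2.1.** *For every split $C=X\cup Y$ and every $S\subseteq C$,*
$$0\le\kappa_C(S)-\kappa_X(S)-\kappa_Y(S)\le\gamma_C(S).$$

**Proof.** Write $h=h_C$. For disjoint $A,B,D\subseteq C$, let
$$I(A;B\mid D)=h(A\cup D)+h(B\cup D)-h(A\cup B\cup D)-h(D).$$
This quantity is non-negative and symmetric in $A$ and $B$. It obeys the chain rule
$$I(A\cup A';B\mid D)=I(A';B\mid D)+I(A;B\mid A'\cup D).$$
Suppose $A\subseteq Z\subseteq C\setminus B$, and put $D_1=D\cap Z$ and $D_2=D\setminus Z$. The chain rule and non-negativity give
$$I(A;B\mid D)\le I(A\cup D_1;B\cup D_2\mid\emptyset)\le I(Z;C\setminus Z\mid\emptyset)=\kappa_C(Z). \tag{2}$$

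Let $X_1=X\cap S$, $X_2=X\setminus S$, $Y_1=Y\cap S$ and $Y_2=Y\setminus S$. By definition,
$$\begin{aligned}
\kappa_C(S)&=h(X_1\cup Y_1)+h(X_2\cup Y_2)-h(C),\\
\kappa_X(S)&=h(X_1)+h(X_2)-h(X),\\
\kappa_Y(S)&=h(X\cup Y_1)+h(X\cup Y_2)-h(C)-h(X).
\end{aligned}$$
Subtracting, we obtain
$$\kappa_C(S)-\kappa_X(S)-\kappa_Y(S)=I(X_1;Y_2\mid X_2)+I(Y_1;X_2\mid X_1)\ge0.$$
By (2), the first term is at most $\kappa_C(Z)$ whenever $X_1\subseteq Z\subseteq X$. The second is at most $\kappa_C(Z)$ whenever $Y_1\subseteq Z\subseteq Y$. So the sum is at most $\rho_C(S)$. The left side is unchanged when $S$ is replaced by $C\setminus S$, so it is also at most $\rho_C(C\setminus S)$. $\square$

A *hierarchy* is a binary tree obtained by balanced splits, starting from the root $V$ with empty prefix. It has fewer than $n$ internal nodes. A node at depth $\ell$ has at most $(3/4)^\ell n$ elements.

**Lemma 2.2.** *For every hierarchy, every $S\subseteq V$ and every $\ell\ge 0$,*
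$$\sum_{C\text{ at depth }\ell}\kappa_C(S)\le2f(S),\qquad\sum_{C\text{ leaf}}\kappa_C(S)\le2f(S), \tag{3}$$
$$\sum_C\sqrt{|C|}\,\kappa_C(S)\le16\sqrt n\,f(S), \tag{4}$$
$$2f(S)\le\sum_{C\text{ internal}}\gamma_C(S)+\sum_{C\text{ leaf}}\kappa_C(S). \tag{5}$$

**Proof.** We have $\kappa_V=2f$. Applying the lower bound of Lemma 2.1 down the tree gives (3), and applying the upper bound gives (5). Inequality (4) follows from (3) and $\sum_{\ell\ge0}(3/4)^{\ell/2}<8$. $\square$

### 2.2 Reducing the Range of Values

Our local search makes additive progress, so we treat one scale of values at a time. For $U>0$, define
$$f_U(S)=\min_{Z\subseteq V}\big(f(Z)+U\,|S\triangle Z|\big).$$
The expression being minimized is submodular in the pair $(S,Z)$, and it is invariant under complementing both sets. By (P2) and (P1), $f_U$ is a connectivity function that can be evaluated in polynomial time. Moreover,
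$$\min\{f(S),U\}\le f_U(S)\le\min\{f(S),nU\}. \tag{6}$$

**Lemma 2.3.** *In polynomial time we can find a set $\mathcal U$ of at most $n^2$ positive numbers, any two of which differ by a factor of at least $n$, with the following property. For each $S$ with $f(S)>0$, some $U\in\mathcal U$ satisfies $f(S)\le U\le n^3f(S)$.*

**Proof.** For $i\ne j$, let $Z_{ij}$ minimize $f$ among the sets that contain $i$ and avoid $j$, and let $\lambda_{ij}=f(Z_{ij})$. For $\emptyset\ne S\ne V$, put $\lambda(S)=\max_{i\in S,j\notin S}\lambda_{ij}$. As observed in [DDS+13], $S=\bigcup_{i\in S}\bigcap_{j\notin S}Z_{ij}$. Hence (P4) gives
$$\lambda(S)\le f(S)\le n^2\lambda(S).$$
Repeatedly take the largest remaining positive value $\lambda$ among the $\lambda_{ij}$, add $n^2\lambda$ to $\mathcal U$, and delete all values in $(\lambda/n,\lambda]$. If $\lambda(S)$ is deleted in the step that adds $U$, then $n^2\lambda(S)\le U<n^3\lambda(S)$. $\square$

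We say that such a $U$ is *suitable* for $S$. In that case $f_U(S)=f(S)$ by (6).

Both algorithms build one hierarchy for each function $f_U$ with $U\in\mathcal U$, using the tolerance
$$\varepsilon=\frac{U}{81n^5}.$$
From now on, $\kappa_C$, $\rho_C$ and $\gamma_C$ refer to $f_U$. By (3) and (6), we have $\kappa_C\le2nU$ and $\rho_C\le4nU$. All of these values are therefore $O(n^6\varepsilon)$.

## 3 Finding a Certified Split

Fix a node $C$ with $m=|C|\ge2$, and drop the subscript $C$. Consider a split with $\rho(C)>0$. Use (P3) to find $b\in\mathcal P(\rho)$ with $b(C)=\rho(C)$, and let $\pi=b/\rho(C)$.

A *test* is a vector $y\in\mathbb R^C$ with $|y|\in\mathcal P(\rho)$. Its *centering* is $\tilde y=y-y(C)\pi$, so that
$$\tilde y(S)=\sum_{i\in C}y_i\big(\mathbf 1_S(i)-\pi(S)\big)=-\tilde y(C\setminus S). \tag{7}$$
Since $|y(C)|\le\rho(C)$, we have $|\tilde y(S)|\le|y|(S)+b(S)\le2\rho(S)$. Applying this to $C\setminus S$ as well gives
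$$|\tilde y(S)|\le2\gamma(S). \tag{8}$$

A *generator* is a procedure that takes $\rho$ and returns a finite family $\mathcal Y$ of tests. When $\rho(C)=0$, we take $\mathcal Y=\emptyset$. A maximum over an empty family is $0$.

> **Algorithm 1: Local search for a split**
>
> 1. Start with any $X\subseteq C$ of size $\lfloor m/2\rfloor$.
> 2. Let $Y=C\setminus X$. Run the generator on the boundary polymatroid of this split to obtain $\mathcal Y$.
> 3. For each $y\in\mathcal Y$, minimize $10\kappa(A)-\tilde y(A)$ over $A\subseteq C$.
> 4. If some $y$ and $A$ satisfy $\tilde y(A)>10\kappa(A)+\varepsilon$, replace $X$ by a largest set among $X\cap A$, $X\setminus A$, $Y\cap A$, $Y\setminus A$, and go to step 2.
> 5. Otherwise return the split and $\mathcal Y$.

**Theorem 3.1.** *For any generator, Algorithm 1 stops after $O(n^6)$ rounds. It returns a balanced split and a family $\mathcal Y$ generated for that split such that*
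$$|\tilde y(S)|\le10\kappa(S)+\varepsilon\qquad\text{for all }y\in\mathcal Y,\ S\subseteq C. \tag{9}$$

The proof rests on the following uncrossing inequality.

**Lemma 3.2.** *Let $A\subseteq C$, and let $Q$ be any of the four sets in step 4. Then*
$$\kappa(Q)\le\kappa(X)+\tfrac52\kappa(A)-\tfrac12\gamma(A).$$

**Proof.** The right side is unchanged by exchanging $X$ with $Y$, or $A$ with $C\setminus A$. So we may assume $Q=X\setminus A$. Since $Y\cap A=A\setminus(X\cap A)$, the definition of $\rho$ and (P4) give
$$\gamma(A)\le\rho(A)\le\kappa(X\cap A)+\kappa(Y\cap A)\le2\kappa(X\cap A)+\kappa(A).$$
By (P4) we also have $\kappa(X\setminus A)\le\kappa(X)+2\kappa(A)-\kappa(X\cap A)$. Substituting the lower bound on $\kappa(X\cap A)$ proves the lemma. $\square$

**Proof of Theorem 3.1.** The set chosen in step 4 has at least $m/4$ elements. It lies inside $X$ or $Y$, so it has at most $3m/4$ elements. Thus every split is balanced.

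When step 4 applies, (8) gives $\gamma(A)>5\kappa(A)+\varepsilon/2$. By Lemma 3.2, $\kappa(X)$ then drops by more than $\varepsilon/4$. Since $0\le\kappa\le 2nU$, this happens $O(n^6)$ times.

At termination, $\tilde y(A)\le10\kappa(A)+\varepsilon$ for every $A$. Taking $A=S$ and $A=C\setminus S$ gives (9). $\square$

## 4 Randomized Algorithm

In this section we split every node with more than $L$ elements. At each leaf $C$ we store the full table of $\kappa_C$, which has at most $2^L$ entries.

Fix an internal node, so that $m>L$. The generator repeats the following experiment, in which $k$ is a guess for $\gamma(S)$.

> **Algorithm 2: Sampling a test at level $k>0$**
>
> 1. Let $\rho_k=\min\{\rho,k\}$, $\tau=k/(12m)$ and $Z=\emptyset$.
> 2. For each $i\in C$, in a fixed order:
>    - Set $r_i=\rho_k(i\mid Z)$, and call $i$ *active* if $r_i\ge4\tau$.
>    - If $i$ is not active, set $y_i=0$.
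>    - If $i$ is active, let $p_i=\tau/r_i$. Set $y_i$ to $r_i$, $-r_i$ or $0$ with probabilities $p_i$, $p_i$ and $1-2p_i$.
>    - If $y_i\ne0$, add $i$ to $Z$.
> 3. Return $y$.

The truncation $\rho_k$ is a polymatroid function. By (P3), $|y|\in\mathcal P(\rho_k)\subseteq\mathcal P(\rho)$, so $y$ is a test. Also $\|y\|_1=\rho_k(Z)\le k$ for the final set $Z$.

**Lemma 4.1.** *Let $T\subseteq C$ satisfy $\rho(T)\ge k$ and $\pi(T)\le1/2$. Then Algorithm 2 returns $y$ with*
$$\Pr\Big[\tilde y(T)\ge\frac k{40}\sqrt{\frac Lm}\Big]\ge\frac{e^{-3L}}{1600\,m}.$$

Repetition makes the guarantee hold for all sets at once.

**Lemma 4.2.** *For every $\delta\in(0,1/2)$ there is a generator running in time $e^{3L}\mathrm{poly}(n)\log(1/\delta)$ such that, with probability at least $1-\delta$,*
$$\gamma(S)\le80\sqrt{m/L}\,\max_{y\in\mathcal Y}|\tilde y(S)|+\varepsilon\qquad\text{for all }S\subseteq C. \tag{10}$$

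We first derive the main theorem and then prove the two lemmas.

**Proof of Theorem 1.1.** For each $U\in\mathcal U$, build a hierarchy for $f_U$ by running Algorithm 1 with the generator of Lemma 4.2. Each call to the generator uses fresh randomness. By Theorem 3.1 there are $O(n^9)$ calls in total, whatever the random outcomes. Taking $\delta=2^{-n}/\mathrm{poly}(n)$ ensures that (10) holds in every call with probability at least $1-2^{-n}$.

Let $\mathcal Y_C$ be the family returned at an internal node $C$. Define
$$g_C(S)=\frac1{10}\max\Big\{0,\ \max_{y\in\mathcal Y_C}|\tilde y(S)|-\varepsilon\Big\},$$
$$F_U(S)=\sum_{C\text{ internal}}\sqrt{|C|/L}\;g_C(S)+\sum_{C\text{ leaf}}\kappa_C(S).$$
The function $F_U$ can be evaluated from the stored vectors and tables.

By (9), we always have $g_C\le\kappa_C$. Hence (3), (4) and (6) give
$$F_U(S)\le\big(16\sqrt{n/L}+2\big)f_U(S)\le18\sqrt{n/L}\,f(S).$$

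In the other direction, (10) gives $\gamma_C(S)\le800\sqrt{|C|/L}\,g_C(S)+81n\varepsilon$. Substituting into (5), we get
$$2f_U(S)\le800F_U(S)+81n^2\varepsilon=800F_U(S)+U/n^3.$$
If $U$ is suitable for $S$, this implies $f(S)\le800F_U(S)$. Therefore
$$\hat f=\frac{\max_{U\in\mathcal U}F_U}{18\sqrt{n/L}}$$
satisfies (1) with $\alpha=14400\sqrt{n/L}$. $\square$

**Proof of Lemma 4.1.** Let $\mathbb P$ be the law of Algorithm 2, and put $\eta=\frac14\sqrt{L/m}\le\frac14$.

During a run, call $i$ *marked* if $i\in T$, $i$ is active, and the sum of $r_j$ over the previously marked $j$ is less than $k$. Whether $i$ is marked is determined before $y_i$ is drawn. Let $R$ be the sum of $r_i$ over all marked elements. Since each $r_i\le k$, we have $R\le2k$ in every run.

Define a second law $\mathbb Q$ by changing the process only at marked elements. There, $y_i$ equals $r_i$, $-r_i$ or $0$ with probabilities
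$$p_i+\eta,\qquad p_i,\qquad1-2p_i-\eta.$$
These are valid probabilities because $p_i\le1/4$. Let $\mathcal E$ be the event $\tilde y(T)\ge\eta k/10$, which is the event in the lemma.

*Step 1: a lower bound on $\mathbb Q[\mathcal E]$.* We claim that every run satisfies
$$k\le\rho_k(Z)+R+4\tau m, \tag{11}$$
where $Z$ is the final set. This is clear if $R\ge k$. Otherwise every active element of $T$ is marked, and monotonicity and submodularity give
$$k=\rho_k(T)\le\rho_k(Z)+\sum_{i\in T\setminus Z}\rho_k(i\mid Z)\le\rho_k(Z)+\sum_{i\in T}r_i\le\rho_k(Z)+R+4\tau m.$$

Under $\mathbb Q$, the conditional mean of $|y_i|$ given the past is at most $2\tau$, plus $\eta r_i$ if $i$ is marked. Thus $\mathbb E_{\mathbb Q}\,\rho_k(Z)\le2\tau m+\eta\,\mathbb E_{\mathbb Q}R$. Taking expectations in (11) gives
$$(1+\eta)\,\mathbb E_{\mathbb Q}R\ge k-6\tau m=k/2,$$
so $\mathbb E_{\mathbb Q}R\ge2k/5$.

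The conditional mean of $y_i$ is $\eta r_i$ if $i$ is marked, and $0$ otherwise. By (7),
$$\mathbb E_{\mathbb Q}\,\tilde y(T)=(1-\pi(T))\,\eta\,\mathbb E_{\mathbb Q}R\ge\eta k/5.$$
Also $\tilde y(T)\le\|y\|_1\le k$ in every run. Hence $\eta k/5\le\eta k/10+k\,\mathbb Q[\mathcal E]$, which gives $\mathbb Q[\mathcal E]\ge\eta/10$.

*Step 2: comparing the two laws.* Let $\Lambda=d\mathbb Q/d\mathbb P$. This ratio is a product of one factor $\Lambda_i$ for each step. Under $\mathbb P$, the conditional mean of $\Lambda_i^2$ given the past is $1+\chi_i$. Here $\chi_i=0$ if $i$ is unmarked, and otherwise
$$\chi_i=\frac{\eta^2}{p_i}+\frac{\eta^2}{1-2p_i}\le\frac{2\eta^2r_i}{\tau}.$$
It follows that $\prod_i\Lambda_i^2/(1+\chi_i)$ has mean $1$ under $\mathbb P$. In every run,
$$\sum_i\chi_i\le\frac{2\eta^2R}\tau\le48\eta^2m=3L.$$
Therefore $\mathbb E_{\mathbb P}\Lambda^2\le e^{3L}$. By the Cauchy–Schwarz inequality, $\mathbb Q[\mathcal E]^2\le\mathbb P[\mathcal E]\cdot\mathbb E_{\mathbb P}\Lambda^2$. We conclude that
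$$\mathbb P[\mathcal E]\ge\frac{\eta^2}{100}e^{-3L}\ge\frac{e^{-3L}}{1600\,m}.\qquad\square$$

**Proof of Lemma 4.2.** Consider the $O(\log n)$ levels $k=2^j\varepsilon\le\rho(C)$, where $j\ge0$ is an integer. At each level, run Algorithm 2 independently $\lceil1600\,me^{3L}(m+\ln(1/\delta))\rceil$ times. Let $\mathcal Y$ consist of all the outputs.

Inequality (10) is trivial when $\gamma(S)<\varepsilon$. Otherwise, choose a level $k$ with $\gamma(S)/2<k\le\gamma(S)$, and choose $T\in\{S,C\setminus S\}$ with $\pi(T)\le1/2$. Then $\rho(T)\ge k$. By Lemma 4.1, except with probability at most $\delta e^{-m}$, some output satisfies
$$|\tilde y(S)|=|\tilde y(T)|\ge\frac{\gamma(S)}{80}\sqrt{\frac Lm}.$$
A union bound over the $2^m$ sets finishes the proof. $\square$

## 5 Deterministic Algorithm

We now split until every leaf is a singleton, so that $\kappa_C=0$ at the leaves. The generator is based on the concave program
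$$\max\Big\{\log\det\operatorname{diag}(v)\ :\ v\in\operatorname{conv}\big(\{\varepsilon^2\mathbf 1\}\cup\{a^2:a\in\mathcal P(\rho)\}\big)\Big\}.$$
Its first order condition is $\sum_ia_i^2/v_i\le m$ for all $a\in\mathcal P(\rho)$. We need this condition only approximately, and only for one greedy vector.

**Lemma 5.1.** *In polynomial time we can find $N=O(m\log n)$ vectors $a^{(1)},\dots,a^{(N)}\in\mathcal P(\rho)$ and weights $\mu_t\ge0$ with $\sum_t\mu_t\le1$, such that $u=\sum_t\mu_t(a^{(t)})^2$ satisfies*
$$\rho(T)^2\le8m\big(u(T)+m\varepsilon^2\big)\qquad\text{for all }T\subseteq C.$$

Because the support is small, the generator can enumerate all pairs of these vectors. Take $m$ columns of a Sylvester–Hadamard matrix whose order lies in $[m,2m)$, and view each row as a sign vector $\sigma\in\{-1,1\}^C$. The generator returns the tests
$$y_i=\sigma_i\cdot\tfrac12\big(a^{(s)}_i+a^{(t)}_i\big)\qquad(i\in C)$$
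for all $s,t\in[N]$ and all rows $\sigma$.

Let $u$ be the vector from the last round of Algorithm 1. Obtain $w$ from $u$ by replacing every coordinate smaller than $36\varepsilon^2$ by $0$. If $\rho(C)=0$, take $w=0$. Define
$$d(S)=\sqrt{\min\{w(S),w(C\setminus S)\}}.$$

**Lemma 5.2.** *For every $S\subseteq C$, either $d(S)=0$ or $d(S)\ge6\varepsilon$. Moreover,*
$$d(S)\le60\,\kappa(S),\qquad\gamma(S)\le3\sqrt m\,d(S)+18m\varepsilon.$$

**Proof of Theorem 1.2.** For each $U\in\mathcal U$, build a hierarchy for $f_U$ using this generator. Let $w_C$ and $d_C$ be the resulting objects at node $C$. All sums over $C$ below range over internal nodes. Put
$$F_U(S)=\sum_C\sqrt{|C|}\,d_C(S).$$
By Lemma 5.2 and (4), $F_U(S)\le960\sqrt n\,f_U(S)$. By Lemma 5.2 and (5), $2f_U(S)\le3F_U(S)+18n^2\varepsilon$. Since $18n^2\varepsilon\le U/n^3$, we get
$$f(S)\le3F_U(S)\qquad\text{whenever }U\text{ is suitable for }S. \tag{12}$$

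Next we bound the total contribution of all scales. Let $\mathcal U(S)$ be the set of $U\in\mathcal U$ with $F_U(S)>0$. For such a $U$, some node satisfies
$$6\varepsilon\le d_C(S)\le60\kappa_C(S)\le120f(S),$$
so $U\le1620\,n^5f(S)$. Members of $\mathcal U$ differ by factors of at least $n$, and $1620\,n^6<n^{17}$. Thus at most $18$ members of $\mathcal U(S)$ exceed $f(S)/n$. Over the remaining members, the values $nU$ sum to at most $2f(S)$. By (6),
$$\sum_{U\in\mathcal U(S)}f_U(S)\le20f(S). \tag{13}$$

*Part 1.* Let $F=\sum_{U}F_U$. By (12) and (13),
$$f/3\le F\le19200\sqrt n\,f.$$
Each $d_C(S)$ is a concave function of the non-negative additive quantity $w_C(S)$, so $d_C$ is submodular. It is also symmetric and vanishes at $\emptyset$. Hence $\hat f=F/(19200\sqrt n)$ has the required properties.

*Part 2.* For each $U$ and each node $C$ with $w_C\ne0$, place a clique on $C$ in which the edge $ij$ has weight $w_{C,i}\,w_{C,j}/w_C(C)$. The value of the cut $S$ in this clique is
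$$\frac{w_C(S)\,w_C(C\setminus S)}{w_C(C)}\in\big[\tfrac12d_C(S)^2,\ d_C(S)^2\big].$$
Let $q$ be the cut function of the union of all these cliques. Let $D=O(\log n)$ bound the number of depths in a hierarchy.

By Lemma 5.2 and (3), the values $d_C(S)$ at any one depth sum to at most $120f_U(S)$. Together with (13), this gives
$$q(S)\le\sum_{U\in\mathcal U(S)}D\big(120f_U(S)\big)^2\le2400^2D\,f(S)^2.$$
If $U$ is suitable for $S$, then (12) and the Cauchy–Schwarz inequality give
$$f(S)^2\le9\Big(\sum_C|C|\Big)\Big(\sum_Cd_C(S)^2\Big)\le18\,nD\,q(S).$$
Dividing all edge weights by $2400^2D$ produces a graph $H$ with approximation factor $O(\sqrt n\,D)$. $\square$

**Proof of Lemma 5.1.** Given $v>0$, order $C$ greedily: with $Z$ the set already chosen, take next an element $i\notin Z$ that maximizes $\rho(i\mid Z)/v_i$. Let $a\in\mathcal P(\rho)$ be the vector of marginal values in this order. We claim that
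$$\sum_i\frac{a_i^2}{v_i}\ge\frac{\rho(T)^2}{4v(T)}\qquad\text{for every }T\ne\emptyset. \tag{14}$$
Let $\theta=\rho(T)/(2v(T))$. Let $Z$ be the longest prefix of the order on which $a_i/v_i\ge\theta$. By the greedy rule, every $i\notin Z$ has $\rho(i\mid Z)<\theta v_i$. Hence $\rho(T)\le\rho(Z)+\theta v(T)$, so $a(Z)=\rho(Z)\ge\rho(T)/2$. The left side of (14) is at least $\theta\,a(Z)$, which proves the claim.

Start from $v=\varepsilon^2\mathbf 1$. As long as the greedy vector $a$ for the current $v$ has $\sum_ia_i^2/v_i>2m$, replace $v$ by $(mv+a^2)/(m+1)$. Such a step multiplies $\prod_iv_i$ by
$$\Big(\frac m{m+1}\Big)^m\prod_i\Big(1+\frac{a_i^2}{mv_i}\Big)\ge\frac1e\Big(1+\frac1m\sum_i\frac{a_i^2}{v_i}\Big)>\frac3e>1.$$
Each $v_i$ stays at most $\max\{\varepsilon,\rho(C)\}^2=O(n^{12}\varepsilon^2)$. So there are $O(m\log n)$ steps.

At the end, (14) gives $\rho(T)^2\le8m\,v(T)$ for all $T$. The final $v$ is a convex combination of $\varepsilon^2\mathbf 1$ and the squares of the vectors used in the steps. Take $u$ to be the part of this combination that comes from those squares. $\square$

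**Proof of Lemma 5.2.** Every nonzero coordinate of $w$ is at least $36\varepsilon^2$, which proves the first statement.

By Lemma 5.1, $\rho(T)^2\le8m\,w(T)+296m^2\varepsilon^2$ for every $T$. Applying this to whichever of $S$ and $C\setminus S$ has smaller $w$-weight gives the bound on $\gamma(S)$.

It remains to bound $d(S)$, and we may assume $d(S)>0$. Since $\sum_t\mu_t\le1$, there are indices $s$ and $t$ with
$$\sum_{i\in S}\big(a_i^{(s)}\big)^2\ge u(S),\qquad\sum_{i\in C\setminus S}\big(a_i^{(t)}\big)^2\ge u(C\setminus S).$$
Let $a=(a^{(s)}+a^{(t)})/2$ and $\beta=\pi(S)$. The columns of a Hadamard matrix are orthogonal. So by (7), the average of $\tilde y(S)^2$ over the tests generated from $s$ and $t$ equals
$$(1-\beta)^2\sum_{i\in S}a_i^2+\beta^2\sum_{i\in C\setminus S}a_i^2\ \ge\ \big((1-\beta)^2+\beta^2\big)\frac{d(S)^2}4\ \ge\ \frac{d(S)^2}8.$$
By (9), it follows that $d(S)\le30\kappa(S)+3\varepsilon$. Since $3\varepsilon\le d(S)/2$, we obtain $d(S)\le60\kappa(S)$. $\square$

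## A Preliminaries

**(P1) Minimization** [Sch00, IFF01]. A submodular function given by a value oracle can be minimized in strongly polynomial time. The same holds over an interval $\{Z:A\subseteq Z\subseteq B\}$.

**(P2) Partial minimization.** Let $\varphi(S,Z)$ be submodular on a family of pairs that is closed under coordinatewise union and intersection, and in which every $S$ occurs. Then $S\mapsto\min_Z\varphi(S,Z)$ is submodular. To see this, apply the submodular inequality to two minimizing pairs.

**(P3) Greedy vectors** [Edm70]. Let $\rho$ be a polymatroid function, and let $i_1,\dots,i_r$ be distinct elements. Put $a_{i_j}=\rho(i_j\mid\{i_1,\dots,i_{j-1}\})$, and let $a$ be zero elsewhere. Then $a\in\mathcal P(\rho)$, and $a(Z)=\rho(Z)$ for every prefix $Z$ of the list.

**(P4) Connectivity functions.** A connectivity function $\kappa$ is non-negative. Each of $\kappa(A\cap B)$, $\kappa(A\cup B)$ and $\kappa(A\setminus B)$ is at most $\kappa(A)+\kappa(B)$. Moreover,
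$$\kappa(X\cap A)+\kappa(X\setminus A)\le\kappa(X)+2\kappa(A).$$
The first statements follow directly from submodularity and symmetry. For the last one, add the inequalities $\kappa(X\cap A)+\kappa(X\cup A)\le\kappa(X)+\kappa(A)$ and $\kappa(X\setminus A)\le\kappa(X\cup A)+\kappa(A)$.

## B Lower Bounds

### B.1 Symmetric Functions

Svitkina and Fleischer [SF11, Section 3.1] prove the following. Let $n$ be even, and let $R\subseteq V$ be a uniformly random set of size $n/2$. Let $0<\theta<1$ satisfy $\theta^2n=\omega(\log n)$, with $\beta=(1+\theta)n/4$ an integer. Then
$$f_1(S)=\tfrac12\min\{|S|,n-|S|\},$$
$$f_2(S)=\min\big\{|S|,\ \tfrac n2,\ \beta+|S\cap R|,\ \beta+|S\setminus R|\big\}-\tfrac{|S|}2$$
are connectivity functions. An algorithm making polynomially many queries distinguishes them with probability $n^{-\omega(1)}$.

Here $f_1(R)=n/4$ and $f_2(R)=\theta n/4$. An output that satisfies (1) for both functions must therefore have $\alpha\ge1/\theta$. This rules out $\alpha=o(\sqrt{n/\log n})$.

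### B.2 General Non-negative Functions

**Proof of Theorem 1.3.** Assume that $n$ is even and large, and partition $V$ into sets $A$ and $B$ of equal size. Suppose the algorithm makes at most $Q$ queries, and put $t=4\ln(10Q)$. Let $R$ contain each element of $V$ independently with probability $1/4$. Write $W(S)=(A\cap S)\cup(B\setminus S)$, and define
$$f_0(S)=\min\{|A\cap S|,|B\setminus S|\},\qquad f_R(S)=\min\{f_0(S),\ t+|W(S)\setminus R|\}.$$

To see that $f_R$ is submodular, form a directed graph on $V$ and two extra vertices $p$ and $q$. It has

- unit arcs from each element of $A\setminus R$ to $p$, and from each element of $A\cap R$ to $q$;
- unit arcs from $p$ to each element of $B\cap R$, and from $q$ to each element of $B\setminus R$;
- an arc $q\to p$ of weight $t$, and an arc $p\to q$ of weight $n$.

Then $f_R(S)$ is the minimum, over $Z\subseteq\{p,q\}$, of the weight of the arcs leaving $S\cup Z$. So $f_R$ is submodular by (P2). Taking $R=\emptyset$ shows that $f_0$ is submodular too.

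Fix a set $S$. If $f_R(S)\ne f_0(S)$, then $|W(S)|>2t$ and $|W(S)\setminus R|<|W(S)|/2$. By Hoeffding's inequality, this has probability at most $e^{-t/4}=1/(10Q)$.

Run the algorithm on $f_0$ and on $f_R$ with the same coins. Its queries to $f_0$ are independent of $R$, so the two outputs agree with probability at least $9/10$. Both runs succeed with probability at least $1/3$.

Finally, let $S^*=(A\cap R)\cup(B\setminus R)$. Then $f_R(S^*)\le t$, while
$$f_0(S^*)=\min\{|A\cap R|,|B\cap R|\}\ge n/16$$
with probability $1-o(1)$. With positive probability all these events occur together, and then
$$n/16\le f_0(S^*)\le\alpha\hat f(S^*)\le\alpha f_R(S^*)\le\alpha t.$$
Hence $\alpha\ge n/(64\ln(10Q))$, which is $\Omega(n/\log n)$ for polynomial $Q$. $\square$
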